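\documentclass[12pt]{article}

\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\E}{\mathcal E}
\newcommand{\Ho}{\mathcal H_\omega}
\newcommand{\R}{\mathbb R}
\newcommand{\PSH}{\textup{PSH}}

\title{Rooftop envelopes and the metric of low energy classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a compact K\"ahler manifold $(X,\omega)$ and a concave weight $\psi$, Darvas introduced a metric $d_\psi$ on the space of K\"ahler potentials and identified its completion with the low energy class $\E_\psi$. We give a short proof of these results. We write $d_\psi$ as a superposition of increments of the Monge--Amp\`ere energy between rooftop envelopes, and the triangle inequality comes from splitting one such increment into two. The argument applies directly to all full mass potentials.
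\end{abstract}

\section{Introduction}

Let $(X,\omega)$ be a compact connected K\"ahler manifold of dimension $n$ and volume $V:=\int_X\omega^n$. We consider the K\"ahler potentials and the full mass potentials of Guedj--Zeriahi \cite{GZ07}:
$$\Ho:=\{u\in C^\infty(X)\ :\ \omega_u:=\omega+i\partial\bar\partial u>0\},\qquad
\E:=\Big\{u\in\PSH(X,\omega)\ :\ \int_X\omega_u^n=V\Big\}.$$
Throughout, $\psi:\R\to[0,\infty)$ is a \emph{concave weight}: it is even, continuous, concave on $[0,\infty)$, and satisfies $\psi(0)=0$ and $\psi(\pm\infty)=\infty$. No smoothness is assumed. The associated \emph{low energy class} is
$$\E_\psi:=\Big\{u\in\E\ :\ \int_X\psi(u)\,\omega_u^n<\infty\Big\}.$$

Given $u_0,u_1\in\Ho$, let $[0,1]\ni s\to u_s$ be the weak geodesic joining them \cite{Ch00}. In \cite{Da24} Darvas defined
\begin{equation}\label{eq: def_geod}
d_\psi(u_0,u_1):=\int_X\psi(\dot u_0)\,\omega_{u_0}^n
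\end{equation}
and proved the following three theorems. The first is the central one, since $d_\psi$ is not a path length distance and has no evident reason to satisfy the triangle inequality.

\begin{theorem}\label{thm: metric}
The function $d_\psi$ is a metric on $\Ho$.
\end{theorem}

\begin{theorem}\label{thm: complete}
The metric $d_\psi$ extends to a complete metric on $\E_\psi$, for which $\Ho$ is dense.
\end{theorem}

\begin{theorem}\label{thm: compare}
All $u,v\in\E_\psi$ satisfy
\begin{equation}\label{eq: compare}
d_\psi(u,v)\leq\int_X\psi(u-v)\,(\omega_u^n+\omega_v^n)\leq 2^{2n+1}d_\psi(u,v).
\end{equation}
\end{theorem}

The constant in \cite{Da24} is $2^{2n+5}$. There the triangle inequality is first obtained for ordered triples. This takes a second variation formula for Orlicz type quasi-norms along $\varepsilon$-geodesics, the curvature tensor of the Mabuchi metric, Lempert's principle of least action \cite{Le20}, and several approximations. General triples are reached through a Pythagorean identity and a contraction property of envelopes, and $\E_\psi$ through one more limit.

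The purpose of this note is to prove all three theorems without these tools. Let $P(u,v)$ be the largest $\omega$-psh function below $u$ and $v$, and let $I$ be the Monge--Amp\`ere energy. For bounded potentials and $\tau>0$ consider
$$D_\tau(u,v)=I(P(u,v+\tau))-I(P(u,v)).$$
We will see that $D_\tau(u,v)+D_\tau(v,u)$ is the quantity \eqref{eq: def_geod} for the truncated weight $\min(|t|,\tau)$, and that $D_\tau(u,v)$ increases with $u$ and decreases with $v$. The triangle inequality for $D_\tau$ then takes one line, in which the equality is a telescoping sum:
$$D_\tau(u,w)\leq D_\tau(u,P(v,w))=D_\tau(P(u,w+\tau),v)+D_\tau(P(u,v),w)\leq D_\tau(u,v)+D_\tau(v,w).$$
Every concave weight is a superposition of truncated ones, so the same inequality follows for $d_\psi$. Geodesics appear only once, when we match our formula with \eqref{eq: def_geod}.

The closest model for this approach is the formula $d_1(u,v)=I(u)+I(v)-2I(P(u,v))$ of \cite{Da15}, which corresponds to $\tau=\infty$. Darvas--Di Nezza--Lu \cite{DDL18} took it as a definition and proved the triangle inequality for $d_1$ by differentiating the energy of envelopes. Recovering a distribution from a one-parameter family of truncations or Legendre transforms is also a known idea, see \cite{CM15,RWN14}. Lempert \cite{Le22} studied the distribution of $\dot u_0$ under the name \emph{rise} and extended it to $\E$ by approximation. The monotonicity in our Lemma \ref{lem: m} is the counterpart of his Lemma 3.2. His integrated triangle inequality \cite[Lemma 4.3]{Le22} is of a different kind, and comes from the least action principle for convex Lagrangians. Gupta \cite{Gu22}, following \cite{GLZ19}, proved by pluripotential methods that the middle term of \eqref{eq: compare} satisfies a triangle inequality up to a multiplicative constant.

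As far as we know, the splitting of $D_\tau$ displayed above and its application to $d_\psi$ are new. The midpoint trick of Section 5 and the iterated envelopes of Section 6 are borrowed from \cite{GZ07,Da15,Da24}. No result of \cite{Da24} is used in the proofs.

\paragraph{Organization.} Section 2 lists the standard facts that we need. Section 3 gives a formula for $d_\psi$ that makes sense on all of $\E$, and Section 4 proves the triangle inequality, hence Theorem \ref{thm: metric}. Theorems \ref{thm: compare} and \ref{thm: complete} are proved in Sections 5 and 6, respectively.

\section{Preliminaries}

We write $\mu(f>g)$ for $\mu(\{f>g\})$ and $f_+$ for $\max(f,0)$. The weight $\psi$ is subadditive and has at most linear growth. Its right derivative $\psi'$ is positive and decreasing on $(0,\infty)$, and for a finite measure $\mu$ and a measurable $f\geq0$ we have
\begin{equation}\label{eq: layer}
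\int_X\psi(f)\,d\mu=\int_0^\infty\psi'(t)\,\mu(f>t)\,dt.
\end{equation}

\subsection{Full mass potentials and envelopes}

For $u\in\PSH(X,\omega)$ let $u^k:=\max(u,-k)$. The non-pluripolar measure $\omega_u^n$ equals $\omega_{u^k}^n$ on $\{u>-k\}$ and puts no mass on pluripolar sets. In particular, we may ignore the points where a potential is $-\infty$. If $u\in\E$, then $\omega_u^n$ and $\omega_{u^k}^n$ both have mass $V$, so $\omega_{u^k}^n\to\omega_u^n$ in total variation.

The class $\E$ is convex, contains the bounded potentials, and contains any $\omega$-psh function lying above one of its elements \cite[Section 1]{GZ07}. Multilinearity of the non-pluripolar product \cite[Proposition 1.4]{BEGZ10} gives
\begin{equation}\label{eq: midpoint}
\omega_u^n+\omega_v^n\leq2^n\omega_{(u+v)/2}^n.
\end{equation}

We denote by $P(u_1,\ldots,u_l)$ the largest $\omega$-psh function below $u_1,\ldots,u_l$. This operation is monotone and associative, and it commutes with adding the same constant to all arguments. Let $\Ho^\Delta\supset\Ho$ be the set of $\omega$-psh functions with bounded Laplacian.

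\begin{proposition}\label{prop: facts}
Let $u,v\in\E$ and $p:=P(u,v)$.
\begin{itemize}
\item[(i)] If $u\leq v$, then $\omega_u^n\leq\omega_v^n$ on $\{u=v\}$.
\item[(ii)] We have $p\in\E$, and $\omega_p^n$ is concentrated on $\{p=u\}\cup\{p=v\}$.
\item[(iii)] If $u,v\in\Ho^\Delta$, then $p\in\Ho^\Delta$ and $\omega_p^n=\omega_u^n$ on $\{p=u\}$.
\item[(iv)] If $v\leq u$ almost everywhere with respect to $\omega_u^n$, then $v\leq u$ on $X$.
\end{itemize}
\end{proposition}

Part (i) is Demailly's maximum principle, see \cite[Lemma 2.9]{DDL23}. Part (ii) is \cite[Corollary 3.5]{Da17} together with \cite[Theorem 2.7]{DDL23}. Part (iii) is \cite[Theorem 2.5]{DR16} together with \cite[Proposition 2.2]{Da17}. Part (iv) is Dinew's domination principle \cite[Proposition 5.9]{BL12}.

In Section 6 we use three more classical facts. Every $u\in\PSH(X,\omega)$ is the decreasing limit of a sequence in $\Ho$ \cite{BK07}. The integrals $\int_X(\sup_Xu-u)\,\omega^n$ are bounded uniformly in $u\in\PSH(X,\omega)$ \cite{GZ05}. An increasing sequence of $\omega$-psh functions that is uniformly bounded above converges, outside a pluripolar set, to an $\omega$-psh function lying above all its terms \cite{BT82}.

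\subsection{The Monge--Amp\`ere energy}

For a bounded $\omega$-psh function $a$, put $I(a):=\frac1{n+1}\sum_{j=0}^n\int_Xa\,\omega_a^j\wedge\omega^{n-j}$. Integration by parts gives the familiar inequalities (see \cite[Chapter 3]{Da19})
$$\int_X(a-b)\,\omega_a^n\leq I(a)-I(b)\leq\int_X(a-b)\,\omega_b^n$$
for bounded $a,b$. As the energy of an element of $\E$ can be infinite, we work with $I_k(a):=I(a^k)$. Suppose that $a,b\in\E$ and $b\leq a\leq b+C$. Then $0\leq a^k-b^k\leq C$, and $a^k-b^k\to a-b$ outside a pluripolar set. Since the measures of the cutoffs converge in total variation, we get, as $k\to\infty$,
\begin{equation}\label{eq: energy}
\int_X(a-b)\,\omega_a^n-o(1)\leq I_k(a)-I_k(b)\leq\int_X(a-b)\,\omega_b^n+o(1).
\end{equation}

\subsection{Weak geodesics}

A \emph{subgeodesic} is a curve $(0,1)\ni s\to v_s$ such that $(z,x)\to v_{\textup{Re}\,z}(x)$ is plurisubharmonic with respect to the pullback of $\omega$ to $\{0<\textup{Re}\,z<1\}\times X$. The weak geodesic $s\to u_s$ joining bounded potentials $u_0,u_1$ is the largest subgeodesic whose limits at $s=0,1$ lie below $u_0,u_1$. It is convex and Lipschitz in $s$ and attains its boundary values. For endpoints in $\Ho$ it is Chen's geodesic (see \cite[Chapter 3]{Da19}). We write $\dot u_0$ for its right derivative at $s=0$.

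We recall the identity \cite[Lemma 3.17]{Da19}, along with its proof:
\begin{equation}\label{eq: level}
\{\dot u_0\geq-t\}=\{P(u_0,u_1+t)=u_0\},\qquad t\in\R.
\end{equation}
Let $p:=P(u_0,u_1+t)$. By Kiselman's minimum principle \cite{Ki78}, $\inf_s(u_s+ts)$ is $\omega$-psh. It lies below $u_0$ and $u_1+t$, hence below $p$. Conversely, $s\to p-ts$ is a competing subgeodesic, so $p\leq u_s+ts$. Thus $p=\inf_s(u_s+ts)$. By convexity in $s$, this infimum equals $u_0$ exactly where $\dot u_0+t\geq0$.

\section{A formula for $d_\psi$}

Our basic quantity is the mass that the envelope carries away from its first obstacle:
$$m(u,v):=\omega_{P(u,v)}^n\big(P(u,v)<u\big)\in[0,V],\qquad u,v\in\E.$$
It does not change when the same constant is added to $u$ and $v$. Below, ``for almost all $t$'' can be read as ``for all but countably many $t\in\R$''.

\begin{lemma}\label{lem: m}
Let $u,u',v,v'\in\E$.
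\begin{itemize}
\item[(i)] $\omega_u^n(u>v)\leq m(u,v)\leq\omega_v^n(u>v)$.
\item[(ii)] $m(u,v+t)+m(v,u-t)=V$ for almost all $t$.
\item[(iii)] If $v\leq v'$, then $m(u,v)\geq m(u,v')$.
\item[(iv)] If $u\leq u'$, then $m(u,v+t)\leq m(u',v+t)$ for almost all $t$.
\end{itemize}
\end{lemma}

\begin{proof}
We only use parts (i) and (ii) of Proposition \ref{prop: facts}.

(i) With $p:=P(u,v)$ we have $m(u,v)=\omega_p^n(p=v<u)\leq\omega_v^n(v<u)$, and also $V-m(u,v)=\omega_p^n(p=u)\leq\omega_u^n(p=u)\leq\omega_u^n(u\leq v)$.

(ii) Let $p:=P(u,v+t)$, so that $P(v,u-t)=p-t$. The two terms are the $\omega_p^n$-masses of $\{p<u\}$ and $\{p<v+t\}$, and the intersection of these sets is $\omega_p^n$-null. The complement of their union is $\{p=u=v+t\}$, whose mass is at most $\omega_u^n(u-v=t)$. The latter is positive for at most countably many $t$.

(iii) We have $p:=P(u,v)\leq p':=P(u,v')\leq u$. Hence $p=p'=u$ on $\{p=u\}$, and
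$$V-m(u,v)=\omega_p^n(p=u)\leq\omega_{p'}^n(p=u)\leq\omega_{p'}^n(p'=u)=V-m(u,v').$$

(iv) This follows from (ii) and (iii).
\end{proof}

In particular $t\to m(u,v+t)$ is decreasing. For $u,v\in\E$ we define, with values in $[0,\infty]$,
\begin{equation}\label{eq: def}
d_\psi^+(u,v):=\int_0^\infty\psi'(t)\,m(u,v+t)\,dt,\qquad d_\psi(u,v):=d_\psi^+(u,v)+d_\psi^+(v,u).
\end{equation}
The notation is justified by the next result.

\begin{proposition}\label{prop: agree}
For $u_0,u_1\in\Ho^\Delta$, the definitions \eqref{eq: def_geod} and \eqref{eq: def} of $d_\psi(u_0,u_1)$ agree.
\end{proposition}

\begin{proof}
By Proposition \ref{prop: facts}(iii) and \eqref{eq: level}, for every $t\in\R$ we have
$$m(u_0,u_1+t)=V-\omega_{u_0}^n\big(P(u_0,u_1+t)=u_0\big)=\omega_{u_0}^n(\dot u_0<-t).$$
By Lemma \ref{lem: m}(ii), $m(u_1,u_0+t)=V-m(u_0,u_1-t)=\omega_{u_0}^n(\dot u_0\geq t)$ for almost all $t$. So for almost all $t>0$ the sum of these two masses is $\omega_{u_0}^n(|\dot u_0|>t)$. Now apply \eqref{eq: layer}.
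\end{proof}

From now on $d_\psi$ is given by \eqref{eq: def}. It is visibly symmetric, and Lemma \ref{lem: m}(i) shows that $d_\psi(u,u)=0$.

\section{The triangle inequality}

For $u,v\in\E$ and $\tau\in[0,\infty]$ we put
$$D_\tau(u,v):=\int_0^\tau m(u,v+t)\,dt.$$
By Lemma \ref{lem: m}(iii) and (iv), this is increasing in $u$ and decreasing in $v$. We now show that it is an increment of the energy. For bounded $u,v$ the cutoffs below are inactive once $k$ is large, and we recover the formula of the introduction.

\begin{lemma}\label{lem: increment}
For $u,v\in\E$ and $0\leq\tau<\infty$ we have
$$D_\tau(u,v)=\lim_{k\to\infty}\big[I_k(P(u,v+\tau))-I_k(P(u,v))\big].$$
\end{lemma}

\begin{proof}
Write $p_t:=P(u,v+t)$ and $m_t:=m(u,v+t)=\omega_{p_t}^n(p_t<u)$. For $s<t$ we have $p_s\leq p_t\leq p_s+(t-s)$.

On $\{p_s=u\}$ we have $p_t=p_s$, hence $\int_X(p_t-p_s)\,\omega_{p_s}^n\leq(t-s)m_s$. On $\{p_t<u\}$, Proposition \ref{prop: facts}(ii) gives $p_t=v+t\geq p_s+(t-s)$ almost everywhere with respect to $\omega_{p_t}^n$. Hence $\int_X(p_t-p_s)\,\omega_{p_t}^n\geq(t-s)m_t$. By \eqref{eq: energy},
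$$(t-s)m_t-o(1)\leq I_k(p_t)-I_k(p_s)\leq(t-s)m_s+o(1).$$
Add these inequalities over a partition of $[0,\tau]$ and let $k\to\infty$. All limit points of $I_k(p_\tau)-I_k(p_0)$ then lie between the lower and upper Riemann sums of the decreasing function $t\to m_t$. Refining the partition finishes the proof.
\end{proof}

\begin{theorem}\label{thm: triangle}
For all $u,v,w\in\E$ we have $d_\psi^+(u,w)\leq d_\psi^+(u,v)+d_\psi^+(v,w)$. Consequently, $d_\psi$ satisfies the triangle inequality on $\E$.
\end{theorem}

\begin{proof}
Fix $0\leq\tau<\infty$ and consider the three potentials
$$a:=P(u,v+\tau,w+\tau),\qquad b:=P(u,v,w+\tau),\qquad c:=P(u,v,w).$$
By Lemma \ref{lem: increment} and associativity of $P$,
\begin{align*}
D_\tau(u,P(v,w))&=\lim_k\,[I_k(a)-I_k(c)],\\
D_\tau(P(u,w+\tau),v)&=\lim_k\,[I_k(a)-I_k(b)],\\
D_\tau(P(u,v),w)&=\lim_k\,[I_k(b)-I_k(c)].
\end{align*}
The first line is the sum of the other two. Since $P(v,w)\leq w$, $P(u,w+\tau)\leq u$ and $P(u,v)\leq v$, the monotonicity of $D_\tau$ gives
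\begin{equation}\label{eq: D_triangle}
D_\tau(u,w)\leq D_\tau(u,P(v,w))\leq D_\tau(u,v)+D_\tau(v,w).
\end{equation}
By monotone convergence this holds for $\tau=\infty$ as well.

Because $\psi'$ is decreasing, for each $\lambda>0$ the set $\{t>0:\psi'(t)>\lambda\}$ is an interval with endpoints $0$ and $\tau(\lambda)\in[0,\infty]$. By Fubini's theorem,
$$d_\psi^+(\cdot,\cdot)=\int_0^\infty D_{\tau(\lambda)}(\cdot,\cdot)\,d\lambda.$$
It remains to integrate \eqref{eq: D_triangle} with $\tau=\tau(\lambda)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: metric}]
By Proposition \ref{prop: agree} and Theorem \ref{thm: triangle}, only non-degeneracy is left. Lemma \ref{lem: m}(i) and \eqref{eq: layer} give, for all $u,v\in\E$,
\begin{equation}\label{eq: sandwich}
\int_X\psi((u-v)_+)\,\omega_u^n\leq d_\psi^+(u,v)\leq\int_X\psi((u-v)_+)\,\omega_v^n.
\end{equation}
If $u,v\in\Ho$ and $d_\psi(u,v)=0$, then $u\leq v$, because $\omega_u^n$ is a volume form. By symmetry $u=v$.
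\end{proof}

\section{Comparison with an analytic expression}

We prove Theorem \ref{thm: compare} on all of $\E$, with infinite values allowed. For $t\geq0$ we have $P(u,P(u,v)+t)=P(u,u+t,v+t)=P(u,v+t)$, and therefore
\begin{equation}\label{eq: absorb}
m(u,P(u,v)+t)=m(u,v+t),\qquad d_\psi^+(u,P(u,v))=d_\psi^+(u,v).
\end{equation}

\begin{theorem}\label{thm: compare_E}
The inequalities \eqref{eq: compare} hold for all $u,v\in\E$.
\end{theorem}

\begin{proof}
The first inequality follows from \eqref{eq: sandwich}. For the second, let $p:=P(u,v)$, $h:=(u+v)/2$ and $t>0$. Since $h-p\geq|u-v|/2$, from \eqref{eq: midpoint} and Lemma \ref{lem: m}(i) we get
\begin{align*}
(\omega_u^n+\omega_v^n)(|u-v|>2t)&\leq2^n\omega_h^n(h>p+t)\leq2^n\omega_p^n(h>p+t)\\
&\leq2^n\omega_p^n(u>p+2t)+2^n\omega_p^n(v>p+2t).
\end{align*}
In the last step we used that $2(h-p)=(u-p)+(v-p)$. Next let $g:=(u+p)/2\leq u$. By \eqref{eq: midpoint}, Lemma \ref{lem: m}(i) and (iv), and \eqref{eq: absorb}, for almost all $t>0$ we have
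$$\omega_p^n(u>p+2t)\leq2^n\omega_g^n(g>p+t)\leq2^nm(g,p+t)\leq2^nm(u,p+t)=2^nm(u,v+t).$$
The same holds with $u$ and $v$ exchanged, so
$$(\omega_u^n+\omega_v^n)(|u-v|>2t)\leq4^n\big(m(u,v+t)+m(v,u+t)\big).$$
Integrating against $\psi'(t)\,dt$ yields $\int_X\psi\big(\frac{u-v}2\big)(\omega_u^n+\omega_v^n)\leq4^nd_\psi(u,v)$. We conclude using $\psi(2x)\leq2\psi(x)$.
\end{proof}

\begin{corollary}\label{cor: metric}
We have $\E_\psi=\{u\in\E\ :\ d_\psi(u,0)<\infty\}$, and $d_\psi$ is a metric on $\E_\psi$.
\end{corollary}

\begin{proof}
Every $u\in\E$ is integrable, so $\int_X\psi(u)\,\omega^n<\infty$, and the first claim follows from Theorem \ref{thm: compare_E}. By Theorem \ref{thm: triangle}, $d_\psi$ is then finite on $\E_\psi\times\E_\psi$. If $d_\psi(u,v)=0$, then \eqref{eq: compare} shows that $u=v$ almost everywhere for both $\omega_u^n$ and $\omega_v^n$. Proposition \ref{prop: facts}(iv) gives $u=v$.
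\end{proof}

\section{Completeness}

We first treat monotone sequences. By \eqref{eq: sandwich}, if $u\geq v$ then $d_\psi^+(v,u)=0$, so that
\begin{equation}\label{eq: ordered}
d_\psi(u,v)=d_\psi^+(u,v)\leq\int_X\psi(u-v)\,\omega_v^n.
\end{equation}

\begin{lemma}\label{lem: decreasing}
Let $u_j\in\E_\psi$ be a decreasing sequence with pointwise limit $u$.
\begin{itemize}
\item[(i)] If $u\in\E_\psi$, then $d_\psi(u_j,u)\to0$.
\item[(ii)] If $\{u_j\}_j$ is $d_\psi$-bounded, then $u\in\E_\psi$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Use \eqref{eq: ordered} and dominated convergence, with $\psi(u_j-u)\leq\psi(\sup_Xu_1)+\psi(u)$.

(ii) After subtracting a constant we can assume that $u_j\leq0$. Fix $k>0$ and put $h:=u^k/2$. This is a bounded $\omega$-psh function even if $u\equiv-\infty$, and $0\leq-h\leq h-u$. We apply in turn \eqref{eq: midpoint}, monotone convergence, \eqref{eq: sandwich}, and Lemma \ref{lem: m}(iv) with $h\leq0$:
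\begin{align*}
2^{-n-1}\int_X\psi(u^k)\,\omega_{u^k}^n&\leq\int_X\psi(h)\,\omega_h^n\leq\lim_j\int_X\psi((h-u_j)_+)\,\omega_h^n\\
&\leq\sup_jd_\psi^+(h,u_j)\leq\sup_jd_\psi^+(0,u_j).
\end{align*}
Thus $\int_X\psi(u^k)\,\omega_{u^k}^n\leq C$, with $C$ independent of $k$. On the set $\{u\leq-k\}$ this gives $\omega_{u^k}^n(u\leq-k)\leq C/\psi(k)\to0$, so $u\not\equiv-\infty$ and $u\in\E$. On the complement it gives $\int_{\{u>-k\}}\psi(u)\,\omega_u^n\leq C$, so $u\in\E_\psi$.
\end{proof}

\begin{lemma}\label{lem: increasing}
Every increasing $d_\psi$-Cauchy sequence $v_j\in\E_\psi$ converges in $(\E_\psi,d_\psi)$.
\end{lemma}

\begin{proof}
Let $M_j:=\sup_Xv_j$. By subadditivity,
$$V\psi(M_j)\leq\int_X\psi(v_j)\,\omega^n+\int_X\psi(M_j-v_j)\,\omega^n.$$
The first integral is bounded in $j$ by \eqref{eq: compare}. So is the second, by the uniform $L^1$ bound of Section 2.1. Hence $M_j$ is bounded, and outside a pluripolar set $v_j$ increases to some $v\in\E$ with $v\geq v_j$. By \eqref{eq: ordered}, monotone convergence and \eqref{eq: compare},
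$$d_\psi(v,v_j)\leq\lim_{l\to\infty}\int_X\psi(v_l-v_j)\,\omega_{v_j}^n\leq2^{2n+1}\sup_{l\geq j}d_\psi(v_l,v_j).$$
The right hand side is finite and tends to $0$ as $j\to\infty$. In particular $v\in\E_\psi$, by Corollary \ref{cor: metric}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: complete}]
By Proposition \ref{prop: agree} and Corollary \ref{cor: metric}, \eqref{eq: def} is a metric on $\E_\psi$ that extends \eqref{eq: def_geod}. Decreasing smooth approximation and Lemma \ref{lem: decreasing}(i) show that $\Ho$ is dense. They also show that our extension is the one of \cite{Da24}, which is defined as a limit along such approximations.

Let $u_j\in\E_\psi$ be a Cauchy sequence. It is enough to find a convergent subsequence, so we can assume that $d_\psi(u_j,u_{j+1})\leq2^{-j}$. For $j\leq l$ put $v_{j,l}:=P(u_j,\ldots,u_l)\in\E$. When $j<l$ we have $v_{j,l}=P(u_j,v_{j+1,l})$, so \eqref{eq: absorb} and Theorem \ref{thm: triangle} give
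$$d_\psi^+(u_j,v_{j,l})=d_\psi^+(u_j,v_{j+1,l})\leq2^{-j}+d_\psi^+(u_{j+1},v_{j+1,l}).$$
We iterate this until we reach $v_{l,l}=u_l$. As $v_{j,l}\leq u_j$, the result is $d_\psi(u_j,v_{j,l})\leq2^{1-j}$. In particular $v_{j,l}\in\E_\psi$.

By Lemma \ref{lem: decreasing}, as $l\to\infty$ the potentials $v_{j,l}$ decrease to some $v_j\in\E_\psi$, and $d_\psi(u_j,v_j)\leq2^{1-j}$. The sequence $\{v_j\}_j$ is therefore Cauchy. It is increasing, because $v_{j,l}\leq v_{j+1,l}$. By Lemma \ref{lem: increasing} it converges in $\E_\psi$, and $\{u_j\}_j$ has the same limit.
\end{proof}

\end{document}
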